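\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}

\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Rb{\overline{\mathbb{R}}}
\def\bG{\mathbb{G}}
\def\bK{\mathbb{K}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\eqd{\stackrel{d}{=}}
\def\tod{\stackrel{d}{\to}}

\begin{document}

\title{Fixed points of leader election\\ with an arbitrary step distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the leader election procedure of Alsmeyer, Kabluchko and Marynych, the survivors of each round are selected by an integer-valued random walk $R$. The point processes that are stable under this thinning correspond to the nondecreasing solutions of $(X_j)\eqd(aX_{R(j)})$. They have been studied under an $x\log x$ condition and under a tail condition of Davies. We determine them for every step distribution, show that their representation is unique, and identify their domains of attraction. The fundamental solution is a random walk for an operation that acts as addition on certain intervals and as the maximum elsewhere. For finite mean this answers a question of the above authors, and we also find all non-monotone solutions. For infinite mean we characterize the laws for which running maxima suffice. An example shows that Davies' condition does not guarantee this, contrary to the earlier statement.
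\end{abstract}

\section{Introduction}

A crowd of players, numbered $1,2,\ldots$, is reduced round by round. In the classical procedure \cite{Pro} a coin decides the fate of each player, so the gaps between consecutive survivors are geometric. Alsmeyer, Kabluchko and Marynych \cite{AKM} let these gaps have any law on $\N$. They asked which ordered configurations are reproduced, up to scale, by one round of the game. We answer this question for every law.

To fix notation, let $\xi$ be an $\N$-valued random variable with mean $\mu\in(1,\infty]$. We assume that $\xi$ is not a.s.\ constant; the elementary constant case is treated in Remark \ref{rem:const}. Let $R,R^{(1)},R^{(2)},\ldots$ be independent zero-delayed random walks with steps distributed as $\xi$. In round $n$ the players with current ranks $R^{(n)}(1),R^{(n)}(2),\ldots$ stay. The quantities of interest are
\begin{itemize}
\item $S^{(n)}_j=R^{(1)}\circ\cdots\circ R^{(n)}(j)$, the original number of the $j$-th survivor of $n$ rounds;
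\item $N^{(n)}_M=\#\{j:S^{(n)}_j\le M\}$, the number of survivors among the first $M$ players;
\item $T(M)=\inf\{n:S_1^{(n)}>M\}$, the round in which the last of these players leaves.
\end{itemize}
Reversing the order of composition gives
\[
(S_j^{(n)})_{j\ge1}\eqd(Z_n(j))_{j\ge1},\qquad Z_n(j):=R^{(n)}\circ\cdots\circ R^{(1)}(j).
\]
Here $Z_n(j)$ is the sum of $j$ independent copies of the Galton--Watson process (GWP) $Z_n:=Z_n(1)$ with offspring variable $\xi$. Our subject is the stochastic fixed-point equation
\begin{equation}\label{SFPE}
(X_j)_{j\ge1}\ \eqd\ (aX_{R(j)})_{j\ge1},
\end{equation}
where $a>0$ and $R$ is independent of $X=(X_j)_{j\ge 1}$.

The main results of \cite{AKM} concern nonnegative nondecreasing solutions of \eqref{SFPE}. If $\E\xi\log\xi<\infty$, Theorem 2.6 there represents them as $G(V_1+\cdots+V_j)$, with iid $V_i$ and an independent semi-selfsimilar process $G$. Remark 2.7 there leaves open the case $\mu<\infty=\E\xi\log\xi$. For $\mu=\infty$, Theorem 2.13 there states the representation $G(V_1\vee\cdots\vee V_j)$ under a condition of Davies \cite{Dav}.

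We show that a single representation, $G(W_1\oplus\cdots\oplus W_j)$, holds without any assumption on $\xi$. The operation $\oplus$ depends on the law of $\xi$. It may be conjugate to addition, equal to the maximum, or a mixture of the two. The mixed case occurs even under Davies' condition, so Theorem 2.13 of \cite{AKM} needs a correction.

Our description of a single GWP comes from Schuh and Barbour \cite{SB}, who built on Seneta \cite{Sen} and Heyde \cite{Hey}. The distinction between regular and irregular points (Lemma \ref{lem:blocks}) and the existence of the limit $W$ below are due to them; see also \cite{HZ}. Continuity of the limit law in the irregular case goes back to Cohn and Schuh \cite{CS}. We include short proofs of these facts in the form we need. Subordinators and extremal processes arise in a related way for continuous-state branching flows \cite{FM}. Non-monotone sequences that are invariant under Bernoulli thinning, for all parameters simultaneously, were classified by Starr, Vermesi and Wei \cite{SVW}.

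Section \ref{sec:res} contains the results. Those for general $\xi$ are proved in Section \ref{sec:gen}, and those specific to finite and infinite mean in Sections \ref{sec:fin} and \ref{sec:inf}. An appendix collects some standard tools.

\section{Results}\label{sec:res}

\subsection{Arbitrary step distributions}

The function $\kappa(s):=-\log\E e^{-s\xi}$ is a concave increasing bijection of $(0,\infty)$ with $\kappa(s)>s$. Hence
\[
\E e^{-\xi/\ph(x)}=e^{-1/x},\qquad x>0,
\]
defines an increasing homeomorphism $\ph$ of $(0,\infty)$. The ratio $\ph(x)/x$ exceeds $1$, is nondecreasing, and tends to $\mu$ as $x\to\infty$. Write $\ph_n$, $n\in\Z$, for the iterates of $\ph$. For fixed $x,y$ the ratio $\ph_n(x)/\ph_n(y)$ is monotone in $n$, so
\[
\rho(x,y):=\lim_{n\to\infty}\frac{\ph_n(x)}{\ph_n(y)}\in[0,\infty]
\]
exists. Moreover,
\begin{equation}\label{sign}
\rho(x,y)<1\ \text{ if }x<y,\qquad \rho(x,y)>1\ \text{ if }x>y,\qquad \rho(\ph(x),\ph(y))=\rho(x,y).
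\end{equation}

Write $x\sim y$ if $0<\rho(x,y)<\infty$. By Lemma \ref{lem:blocks}, each equivalence class is either a single point, called \emph{regular}, or an open interval, called a \emph{block}, whose points are \emph{irregular}. If $u$ lies in a block, then $\rho(\cdot,u)$ maps that block homeomorphically onto $(0,\infty)$. Another choice of $u$ in the block changes this map by a constant factor. We may therefore define $x\oplus y$ by
\[
\begin{aligned}
\rho(x\oplus y,u)&=\rho(x,u)+\rho(y,u)&&\text{if $x,y,u$ lie in one block},\\
x\oplus y&=x\vee y&&\text{if $x$ and $y$ do not lie in one block}.
\end{aligned}
\]
This commutative and associative operation is an ordinal sum, as in the theory of interval semigroups \cite{MS}.

\begin{Theorem}\label{thm:walk}
The limit $W:=\lim_n\ph_{-n}(Z_n)$ exists a.s.\ in $(0,\infty)$. There are independent copies $W_1=W,W_2,\ldots$ of $W$ such that, for every $j$,
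\begin{equation}\label{Sigma}
\ph_{-n}(Z_n(j))\ \to\ \Sigma_j:=W_1\oplus\cdots\oplus W_j\quad\text{a.s.}
\end{equation}
Each $\Sigma_j$ has an atomless law, $\Sigma_j\to\infty$ a.s., and, with $R$ independent of $\Sigma$,
\begin{equation}\label{SigmaFP}
(\ph(\Sigma_j))_{j\ge1}\eqd(\Sigma_{R(j)})_{j\ge1}.
\end{equation}
Consequently $(\ph_{-n}(S_j^{(n)}))_{j}\tod(\Sigma_j)_j$, and for $x>0$ and $k\in\Z$,
\[
N^{(n)}_{\lfloor\ph_n(x)\rfloor}\tod\#\{j:\Sigma_j\le x\},\qquad
\Prob\{T(\lfloor\ph_n(x)\rfloor)-n\le k\}\to\Prob\{W>\ph_{-k}(x)\}.
\]
\end{Theorem}

Let $\bG$ be the space of nondecreasing right-continuous functions from $(0,\infty)$ to $\Rb=[-\infty,\infty]$, with convergence at the continuity points of the limit. It is compact and metrizable. Define a homeomorphism $\Theta$ of $\bG$ by
\[
\Theta G:=a\,G\circ\ph .
\]
A nondecreasing sequence $y$ is identified with the step function $\bar y(t):=y_{\lfloor t\rfloor\vee1}$ in $\bG$. The next theorem is our main result.

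\begin{Theorem}\label{thm:main}
Let $a>0$. A nondecreasing real random sequence $X$ solves \eqref{SFPE} if and only if
\begin{equation}\label{rep}
(X_j)_{j\ge1}\ \eqd\ \big(G(W_1\oplus\cdots\oplus W_j)\big)_{j\ge1}
\end{equation}
for a real-valued random $G\in\bG$ that is independent of $(W_i)_{i\ge1}$ and satisfies $\Theta G\eqd G$. The law of $G$ is unique, and it is recovered from $X$ by $\Theta^n\bar X\tod G$.
\end{Theorem}

The correspondence between the two laws is an affine bijection. Thus the extreme solutions are those for which $G$ is ergodic under $\Theta$.

We deduce Theorem \ref{thm:main} from a description of all domains of attraction. It is an analogue of Kallenberg's limit theorem for independent thinnings \cite{Kal}.

\begin{Theorem}\label{thm:attr}
Let $a>0$, and let $Y$ be a nondecreasing real random sequence independent of the walks. Then $(a^nY_{S_j^{(n)}})_{j\ge1}$ converges in law in $\Rb^{\N}$ if and only if $\Theta^n\bar Y$ converges in law in $\bG$. In that case the second limit $G$ satisfies $\Theta G\eqd G$, and the first limit is $(G(\Sigma_j))_{j\ge1}$ with $G$ independent of $\Sigma$.
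\end{Theorem}

\begin{Rem}\label{rem:Lambda}
Let $a<1$. Extend any increasing homeomorphism $\Lambda:[1,\ph(1)]\to[1,1/a]$ to $(0,\infty)$ by $\Lambda(\ph(t))=\Lambda(t)/a$. Then $\Theta\Lambda=\Lambda$, so $(\Lambda(\Sigma_j))_j$ solves \eqref{SFPE}. Writing $G=H\circ\Lambda$ turns the condition $\Theta G\eqd G$ into $(H(at))_{t>0}\eqd(aH(t))_{t>0}$. This is the semi-selfsimilarity used in \cite{AKM}.
\end{Rem}

\begin{Rem}\label{rem:const}
If $\xi\equiv m\ge2$ and $X$ solves \eqref{SFPE}, then the prescriptions $(G(jm^{-n}))_j\eqd(a^nX_j)_j$, $n\ge0$, are consistent. By Kolmogorov's theorem, the solutions are exactly the restrictions to $\N$ of the processes $G$ on the positive $m$-adic rationals with $aG(m\,\cdot)\eqd G$.
\end{Rem}

\subsection{The case of finite mean}

Put $c_n:=\ph_n(1)$. For $\mu<\infty$ the whole half-line is one block. The limit $Z_\infty:=\lim_nZ_n/c_n\in(0,\infty)$ is then the Seneta--Heyde limit. Let $\Gamma_j:=\lim_n Z_n(j)/c_n$, a sum of $j$ independent copies of $Z_\infty$. The following corollary answers the question in \cite[Remark 2.7]{AKM}.

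\begin{Cor}\label{cor:fin}
Let $\mu<\infty$ and $a=1/\mu$. The nondecreasing real solutions of \eqref{SFPE} are exactly the sequences distributed as $(H(\Gamma_j))_{j\ge1}$, where $H\in\bG$ is real-valued, independent of $\Gamma$, and satisfies $(H(\mu t))_{t>0}\eqd(\mu H(t))_{t>0}$. The law of $H$ is unique.
\end{Cor}

For finite mean, monotonicity can be dropped as well. Let $d$ be the greatest common divisor of the differences of points in the support of $\xi$, and let $r\in\Z_d$ be the common residue of these points. Let $\bK$ be the space of probability kernels $K(t,b)$ from $(0,\infty)\times\Z_d$ to $\Rb$. Kernels that agree for Lebesgue-a.e.\ $t$ are identified, and the topology is given in the appendix. For $\lambda>0$, let $(\Theta_\lambda K)(t,b)$ be the image of $K(\lambda t,rb)$ under $x\mapsto ax$.

Let $K$ be a random kernel independent of $\Gamma$. We call $X$ a \emph{sample from $K$} if, given $K$ and $\Gamma$, the $X_j$ are independent with laws $K(\Gamma_j,j\bmod d)$. This is well defined because $\Gamma_j$ has a density.

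\begin{Theorem}\label{thm:kernel}
Let $\mu<\infty$ and $a>0$. A random element of $\Rb^{\N}$ solves \eqref{SFPE} if and only if it is distributed as a sample from a random $K\in\bK$ with $\Theta_\mu K\eqd K$. The law of $K$ is unique.
\end{Theorem}

\subsection{The case of infinite mean}

If $\mu=\infty$, then $\rho(\ph(x),x)=\infty$. No block contains both $x$ and $\ph(x)$, so regular points exist. The next result determines when running maxima describe all solutions. Condition (b) is a variant of the regularity criteria in \cite{SB}.

\begin{Theorem}\label{thm:max}
For $a\in(0,1)$ the following are equivalent.
\begin{itemize}
\item[(a)] Every point is regular, that is, $\oplus=\vee$.
\item[(b)] $\sum_{n\ge0}\ph_n(x)\,\E\big[1\wedge(\xi/\ph_{n+1}(x))^2\big]=\infty$ for every $x>0$.
\item[(c)] Every nonnegative nondecreasing solution of \eqref{SFPE} has the law of $(G(V_1\vee\cdots\vee V_j))_{j\ge1}$ for some iid $V_i$ and some independent nondecreasing process $G$.
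\end{itemize}
In this case $\Prob\{W\le x\}=e^{-1/x}$. The conditions hold if
\begin{equation}\label{suff}
\liminf_{y\to\infty}\frac{y\,\Prob\{\xi>y\}}{\E[\xi\wedge y]}>0 .
\end{equation}
\end{Theorem}

By Karamata's theorem, \eqref{suff} covers all regularly varying tails of index in $(-1,0]$. It also covers $\Prob\{\xi>y\}\asymp y^{-\alpha}$ for $0<\alpha<1$.

Davies' condition, as used in \cite{AKM}, requires
\[
x^{-\alpha-\gamma(x)}\le\Prob\{\xi\ge x\}\le x^{-\alpha+\gamma(x)},\qquad x\ge x_0.
\]
Here $0<\alpha<1$, the function $\gamma\ge0$ is nonincreasing, $x^{\gamma(x)}$ is nondecreasing, and $\int^\infty\gamma(\exp(e^x))\,dx<\infty$. Irregular laws are known from \cite{SB}. The point of the following one is that it meets this condition.

\begin{Prop}\label{prop:ex}
Let $D:=\N\setminus\bigcup_{n\ge3}\{2^n+1,\ldots,2^n+2n\}$. Let $\Prob\{\xi=4^i\}=2^{-i}$ for $i\in D$, and put the remaining mass at $1$. Then Davies' condition holds with $\alpha=1/2$, but there is a block. Hence statement (c) of Theorem \ref{thm:max} fails. Moreover, the law of $\lim_n2^{-n}\log Z_n$ has an atom.
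\end{Prop}

Thus \cite[Theorem 2.13]{AKM} is false in its stated generality. Its proof relies on the assertion that the law of $\lim_n\alpha^n\log Z_n$ is always continuous under Davies' condition. Theorem \ref{thm:main} gives the correct description.

Finally, the finite mean in Theorem \ref{thm:kernel} cannot be dispensed with. The next result applies, for example, to the Sibuya laws, for which $d=1$.

\begin{Prop}\label{prop:nokernel}
Suppose that every point is regular and $a\in(0,1)$. Then \eqref{SFPE} has a real solution that cannot be obtained by drawing the $X_j$ conditionally independently from $K(\Sigma_j)$, for any random kernel $K$ from $(0,\infty)$ to $\Rb$ that is independent of $\Sigma$.
\end{Prop}

We do not classify the non-monotone solutions when $\mu=\infty$.

\subsection{Stability of point processes}

Let $a\in(0,1)$ and $0\le X_1\le X_2\le\cdots$. In the terminology of \cite{AKM}, the point process $\sum_j\delta_{X_j}$ is $a$-stable under thinning by $R$ precisely when \eqref{SFPE} holds. Theorems \ref{thm:main} and \ref{thm:attr} therefore describe all stable point processes and their domains of attraction. The process is locally finite if and only if $G(t)\to\infty$ a.s.\ as $t\to\infty$.

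A stable point process without multiple points exists if and only if $\mu<\infty$. For finite mean, take $X_j=\Lambda(\Sigma_j)$. For infinite mean, no block carries the whole law of $W$, by \eqref{regcdf} below. Then \eqref{ties} gives $\Prob\{X_1=X_2\}\ge\Prob\{\Sigma_1=\Sigma_2\}>0$ for every solution.

\section{Proofs for arbitrary step distributions}\label{sec:gen}

\subsection{Auxiliary results about GWP's}

By the definition of $\ph$ and induction,
\begin{equation}\label{Lap}
\E e^{-Z_n(j)/y}=e^{-j/\ph_{-n}(y)},\qquad y>0.
\end{equation}
Likewise, $\exp(-Z_n/\ph_n(x))$ is a bounded martingale. Hence
\[
L_x:=\lim_{n\to\infty}Z_n/\ph_n(x)\in[0,\infty]\ \text{ exists a.s.},\qquad \E e^{-L_x}=e^{-1/x}.
\]

\begin{Lemma}\label{lem:blocks}
For each $x>0$, one of the following alternatives holds.
\begin{itemize}
\item[(i)] $L_x\in\{0,\infty\}$ a.s., and $\rho(y,x)$ equals $0$ for $y<x$ and $\infty$ for $y>x$.
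\item[(ii)] $\Prob\{0<L_x<\infty\}>0$, and $\rho(\cdot,x)$ is an increasing homeomorphism of an open interval $I\ni x$ onto $(0,\infty)$. It equals $0$ to the left of $I$ and $\infty$ to the right.
\end{itemize}
If $y_n\to y\in(0,\infty)$, and if $y\ne x$ or $x$ is irregular, then
\begin{equation}\label{cc}
\ph_n(y_n)/\ph_n(x)\to\rho(y,x).
\end{equation}
\end{Lemma}

\begin{proof}
For $\lambda>0$ define $\ell(\lambda)\in(0,\infty)$ by $e^{-1/\ell(\lambda)}=\E e^{-L_x/\lambda}$. By \eqref{Lap} and dominated convergence, $\ph_{-n}(\lambda\ph_n(x))\to\ell(\lambda)$. Therefore
\[
y<\ell(\lambda)\ \Rightarrow\ \rho(y,x)\le\lambda,\qquad y>\ell(\lambda)\ \Rightarrow\ \rho(y,x)\ge\lambda .
\]
The function $\ell$ is continuous and $\ell(1)=x$. If $L_x\in\{0,\infty\}$ a.s., then $\ell$ is constant, and (i) follows. Otherwise $\ell$ is strictly increasing. Then $\rho(\ell(\lambda),x)=\lambda$, and (ii) holds with $I$ the range of $\ell$.

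Under the last hypothesis, $\rho(\cdot,x)$ is continuous at $y$ as a map into $[0,\infty]$. Since each $\ph_n$ is increasing, \eqref{cc} follows by comparing $y_n$ with $y\pm\eps$.
\end{proof}

\begin{Lemma}\label{lem:oplus}
If $x_n\to x$ and $y_n\to y$ in $(0,\infty)$, then $z_n:=\ph_{-n}(\ph_n(x_n)+\ph_n(y_n))\to x\oplus y$.
\end{Lemma}

\begin{proof}
Assume $x\le y$ and fix $z\notin\{x,y,x\oplus y\}$. By \eqref{cc},
\[
\ph_n(z_n)/\ph_n(z)\to s:=\rho(x,z)+\rho(y,z).
\]
It suffices to show that $s>1$ if $z<x\oplus y$, and that $s<1$ if $z>x\oplus y$. There are three cases, in each of which we use \eqref{sign}.

If $z<y$, then $z<x\oplus y$ and $s\ge\rho(y,z)>1$. If $z>y$ and $z\not\sim x$, then $z$ lies above the class of $x$. Hence $z>x\oplus y$ and $s=\rho(y,z)<1$. If $z>y$ and $z\sim x$, then $x,y,z$ lie in one block, and $s=\rho(x\oplus y,z)$.
\end{proof}

\begin{Lemma}\label{lem:W}
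The limit $W$ exists a.s.\ in $(0,\infty)$, and \eqref{Sigma} holds. For every $n$ there is a copy $\Sigma^{[n]}$ of $\Sigma$, independent of $R^{(1)},\ldots,R^{(n)}$, such that
\begin{equation}\label{branch}
\ph_n(\Sigma_j)=\Sigma^{[n]}_{Z_n(j)}\quad\text{for all $j$, a.s.}
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that $\liminf\ph_{-n}(Z_n)<x<y<\limsup\ph_{-n}(Z_n)$ for some rationals $x,y$. Then $L_x\le1\le L_y$. This contradicts $L_y\le(x/y)L_x$, which holds because $\ph_n(x)/\ph_n(y)\le x/y$. So $W$ exists a.s.\ in $[0,\infty]$.

We have $L_x\le1$ on $\{W<x\}$ and $L_x\ge1$ on $\{W>x\}$. Hence
\[
\Prob\{W<x\}\le e^{1-1/x},\qquad \Prob\{W>x\}\le\frac{1-e^{-1/x}}{1-e^{-1}},
\]
which shows that $0<W<\infty$ a.s.

Let $W_i$ be the corresponding limit for the $i$-th of the independent GWP's $Z_n(i)-Z_n(i-1)$. Then \eqref{Sigma} follows from Lemma \ref{lem:oplus} by induction on $j$. Finally, let $\Sigma^{[n]}$ be the limit \eqref{Sigma} built from $R^{(n+1)},R^{(n+2)},\ldots$ The identity $Z_{n+m}(j)=R^{(n+m)}\circ\cdots\circ R^{(n+1)}(Z_n(j))$ gives \eqref{branch} as $m\to\infty$.
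\end{proof}

\begin{Lemma}\label{lem:atoms}
Each $\Sigma_j$ has an atomless law. For all $x>0$ and $j\in\N$,
\begin{equation}\label{LapSigma}
\lim_{n}Z_n(j)/\ph_n(x)=\rho(\Sigma_j,x)\ \text{ a.s.},\qquad \E e^{-\rho(\Sigma_j,x)}=e^{-j/x}.
\end{equation}
If $x$ is regular, then
\begin{equation}\label{regcdf}
\Prob\{W\le x\}=e^{-1/x}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $x$ be regular. By \eqref{cc}, $L_y=0$ on $\{W\le x\}$ if $y>x$, and $L_y=\infty$ on $\{W\ge x\}$ if $y<x$. Use $\E e^{-L_y}=e^{-1/y}$ and let $y\to x$ from either side. This gives
\[
\Prob\{W\le x\}\le e^{-1/x}\le\Prob\{W<x\}.
\]
So \eqref{regcdf} holds, and $x$ is not an atom of $W$.

Now let $x$ be irregular, and suppose that $\Prob\{W=x\}>0$. Fix $\eps\in(0,1/4)$. By \eqref{branch} and L\'evy's zero-one law, there are $n$ and $k$ such that $\Prob\{\Sigma_k=v\}\ge1-\eps$, where $v:=\ph_n(x)$. The point $v$ is irregular by \eqref{sign}. Put $A_i:=\rho(W_i,v)$. By \eqref{cc},
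\begin{equation}\label{add}
A_1+\cdots+A_k=\lim_mZ_m(k)/\ph_m(v)=\rho(\Sigma_k,v)\quad\text{a.s.}
\end{equation}
This sum equals $1$ with probability at least $1-\eps$. Hence $\chi(t):=\E[e^{itA_1};A_1<\infty]$ satisfies $|\chi(t)|^k\ge1-2\eps$ for all real $t$. Wiener's formula for the mean value of $|\chi|^2$ yields
\[
\sum_{b<\infty}\Prob\{A_1=b\}^2\ge(1-2\eps)^{2/k}.
\]
So some finite $b$ has $p:=\Prob\{A_1=b\}\ge(1-2\eps)^{2/k}$. Since $p^k\ge(1-2\eps)^2>\eps$, the event $\{A_1=\cdots=A_k=b\}$ meets the event that the sum equals $1$. Thus $b=1/k$.

The function $\rho(\cdot,v)$ takes the value $1/k$ at only one point. So $W$ has an atom of mass $p\ge(1-2\eps)^2$. As $\eps$ is arbitrary, $W=x$ a.s. Now \eqref{branch} with $n=1$, together with \eqref{add} at the point $x$, gives $\rho(\ph(x),x)=Z_1$ a.s. This is impossible because $\xi$ is not constant. Hence $W$ is atomless.

For $v\ne w$, the equation $v\oplus y=w$ has at most one solution $y$. Therefore $\Prob\{\Sigma_{j+1}=w\}\le\Prob\{\Sigma_j=w\}$, and every $\Sigma_j$ is atomless. Finally, \eqref{LapSigma} follows from \eqref{cc} and \eqref{Lap}.
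\end{proof}

The next lemma is a law of large numbers for $\oplus$. It is the source of all our uniqueness statements.

\begin{Lemma}\label{lem:LLN}
If $t>0$ and the integers $j_n$ satisfy $j_n/\ph_n(t)\to1$, then $V_n:=\ph_{-n}(\Sigma_{j_n})\to t$ in probability.
\end{Lemma}

\begin{proof}
By \eqref{sign} and \eqref{LapSigma}, for every $y>0$,
\begin{equation}\label{LLN1}
\E e^{-\rho(V_n,y)}=\E e^{-\rho(\Sigma_{j_n},\ph_n(y))}=e^{-j_n/\ph_n(y)}\to e^{-\rho(t,y)}.
\end{equation}
Fix $y\ne t$. We show that $\Prob\{V_n<y\}\to\mathbf 1_{\{t<y\}}$, which proves the lemma.

If $y$ is regular, this is exactly \eqref{LLN1}. If $y$ is irregular, then for each $\lambda>0$ its block contains a point $y_\lambda$ with $\rho(\cdot,y_\lambda)=\lambda\rho(\cdot,y)$. Applying \eqref{LLN1} at these points shows that the Laplace transform of $\rho(V_n,y)$ converges to that of the constant $\rho(t,y)$. So $\rho(V_n,y)\to\rho(t,y)$ in probability in $[0,\infty]$, and the claim follows from \eqref{sign}.
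\end{proof}

\subsection{Proof of Theorems \ref{thm:walk}, \ref{thm:attr} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:walk}]
Lemmas \ref{lem:W} and \ref{lem:atoms} give \eqref{Sigma} and the absence of atoms. Relation \eqref{SigmaFP} is \eqref{branch} with $n=1$. By \eqref{sign} and \eqref{LapSigma}, $\Prob\{\Sigma_j\le x\}\le e^{1-j/x}$, so $\Sigma_j\to\infty$ a.s. The last two limits follow from
\[
\{N^{(n)}_{\lfloor\ph_n(x)\rfloor}\ge j\}=\{\ph_{-n}(S_j^{(n)})\le x\}
\]
and
\[
\{T(\lfloor\ph_n(x)\rfloor)\le n+k\}=\{\ph_{-n-k}(S_1^{(n+k)})>\ph_{-k}(x)\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attr}]
Write $X^{(n)}:=(a^nY_{S_j^{(n)}})_j$ and $G(\Sigma):=(G(\Sigma_j))_j$. Random elements of $\bG$ are always taken independent of $\Sigma$. We use two facts.

\smallskip
(A) \emph{If $\Theta^n\bar Y\tod G$ along a subsequence, then $X^{(n)}\tod G(\Sigma)$ along that subsequence.}

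Indeed,
\[
X^{(n)}\eqd\big((\Theta^n\bar Y)(\ph_{-n}(Z_n(j)))\big)_{j\ge1}.
\]
The function and its arguments are independent, so they converge jointly in law to $(G,\Sigma)$. Each $\Sigma_j$ is atomless, hence a.s.\ a continuity point of $G$. The continuous mapping theorem and (F1) of the appendix give (A).

\smallskip
(B) \emph{If $X\eqd(\Theta^{-m}G)(\Sigma)$ for every $m\ge0$, then $\Theta^m\bar X\tod G$.}

Indeed, the hypothesis gives
\[
\Theta^m\bar X\eqd G\circ\ph_{-m}\circ\bar\Sigma\circ\ph_m.
\]
By Lemma \ref{lem:LLN}, $\ph_{-m}\circ\bar\Sigma\circ\ph_m(t)\to t$ in probability for each $t$. Given $G$, the right-hand side therefore converges in probability to $G(t)$ at every continuity point $t$. By dominated convergence it tends to $G$ in probability in the metric of (F1). This proves (B).

\smallskip
If $\Theta^n\bar Y\tod G$, then $\Theta G\eqd G$ by continuity of $\Theta$, and $X^{(n)}\tod G(\Sigma)$ by (A).

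Conversely, suppose that $X^{(n)}\tod X$. Let $G$ be any subsequential limit in law, say $\Theta^{n_i}\bar Y\tod G$. For each fixed $m$ we have $\Theta^{n_i-m}\bar Y\tod\Theta^{-m}G$. So (A) gives $X\eqd(\Theta^{-m}G)(\Sigma)$. By (B), $\Theta^m\bar X\tod G$. The law of $G$ thus does not depend on the subsequence. Since $\bG$ is compact, $\Theta^n\bar Y$ converges in law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\Theta G\eqd G$, then \eqref{SigmaFP} gives
\[
(aG(\Sigma_{R(j)}))_j\eqd(aG(\ph(\Sigma_j)))_j\eqd(G(\Sigma_j))_j,
\]
so \eqref{rep} defines a solution. For such a $G$, fact (B) shows that \eqref{rep} implies $\Theta^n\bar X\tod G$. This proves uniqueness.

Conversely, let $X$ be a nondecreasing real solution. Iterating \eqref{SFPE} gives $(a^nX_{S_j^{(n)}})_j\eqd X$ for all $n$. Theorem \ref{thm:attr} with $Y=X$ yields \eqref{rep} for some $G$ with $\Theta G\eqd G$.

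It remains to see that $G$ is finite. The probability $\Prob\{G(t)=\infty\}$ is monotone in $t$ and unchanged under $t\mapsto\ph(t)$. It is therefore constant, and so it equals $\Prob\{G(W)=\infty\}=0$. The same argument applies to $-\infty$.
\end{proof}

\section{Proofs for finite mean}\label{sec:fin}

\begin{proof}[Proof of Corollary \ref{cor:fin}]
Since $\rho(\ph(x),x)=\mu\in(1,\infty)$, the class of $1$ contains every $\ph_n(1)$, $n\in\Z$. Being an interval, it equals $(0,\infty)$. So $g:=\rho(\cdot,1)$ is an increasing homeomorphism of $(0,\infty)$ with $g\circ\ph=\mu g$. By \eqref{LapSigma}, $Z_\infty=g(W)$ and $\Gamma_j=g(\Sigma_j)$. Apply Theorem \ref{thm:main} and put $H=G\circ g^{-1}$.
\end{proof}

In these coordinates, \eqref{branch} and Lemma \ref{lem:LLN} read
\begin{equation}\label{addcoord}
\mu^n\Gamma_j=\Gamma^{[n]}_{Z_n(j)},\qquad
\mu^{-n}\Gamma_{j_n}\to t\ \text{ in probability if }j_n/c_n\to t>0,
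\end{equation}
where $\Gamma^{[n]}=g(\Sigma^{[n]})$.

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
For $\psi\in C(\Rb)$, write $K\psi(t,b)$ for the integral of $\psi$ with respect to $K(t,b)$. Second arguments of kernels are read modulo $d$.

\smallskip
\emph{Step 1: samples are solutions.} Let $X$ be a sample from $K$, where $\Theta_\mu K\eqd K$. Note that $R(j)\equiv rj \pmod d$. Given $K$, $\Gamma$ and $R$, the variables $aX_{R(j)}$ are independent with laws $(\Theta_\mu K)(\mu^{-1}\Gamma_{R(j)},j)$. Since $(\mu^{-1}\Gamma_{R(j)})_j\eqd\Gamma$, equation \eqref{SFPE} holds.

\smallskip
\emph{Step 2: an approximation.} Let $k_n(t,b)$ be the least integer $k\ge c_nt$ with $k\equiv r^nb\pmod d$. For $y\in\Rb^\N$ define $K_n^y\in\bK$ by
\[
K_n^y(t,b):=\delta_{a^ny_{k_n(t,b)}}.
\]
Then $K^y_{n+1}=\Theta_{c_{n+1}/c_n}K_n^y$. Fix $\psi_1,\ldots,\psi_m\in C(\Rb)$, and let $q$ be the density of $(\Gamma_1,\ldots,\Gamma_m)$. Put
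\[
\Psi(K):=\int q(t)\prod_{j=1}^mK\psi_j(t_j,j)\,dt .
\]
This function is continuous on $\bK$ by (F2). We claim that
\begin{equation}\label{approx}
\sup_{y}\Big|\E\prod_{j=1}^m\psi_j(a^ny_{Z_n(j)})-\Psi(K_n^y)\Big|\to0 .
\end{equation}

To see this, define
\[
q_n(t):=(c_n/d)^m\,\Prob\{Z_n(j)=k_n(t_j,j)\text{ for }j\le m\},\qquad t\in(0,\infty)^m.
\]
Each nonempty level set of $k_n(\cdot,j)$ is an interval of length at most $d/c_n$, with equality at levels $k\ge d$. Hence $\int q_n\le1$. For the same reason, the expectation in \eqref{approx} differs from $\int q_n(t)\prod_jK_n^y\psi_j(t_j,j)\,dt$ by at most $\Prob\{Z_n<d\}\prod_j\|\psi_j\|_\infty$, which tends to $0$.

The sequence $Z_n(\cdot)$ has iid increments. So the local limit theorem (F3) gives $q_n(t)\to q(t)$ for $0<t_1<\cdots<t_m$. By Scheff\'e's lemma, $q_n\to q$ in $L^1$, and \eqref{approx} follows.

\smallskip
\emph{Step 3: solutions are samples.} We use an averaging argument, as in \cite{SVW}. Let $X$ solve \eqref{SFPE}, and let $\pi_n$ be the law of $K_n^X$. By compactness, the averages $N^{-1}\sum_{n\le N}\pi_n$ have a limit point $\pi$. Since $c_{n+1}/c_n\to\mu$, (F2) shows that
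\[
\pi_{n+1}(F)-\pi_n(F\circ\Theta_\mu)\to0\quad\text{for all }F\in C(\bK).
\]
Hence $\pi$ is $\Theta_\mu$-invariant. By \eqref{SFPE} and \eqref{approx},
\[
\E\prod_{j\le m}\psi_j(X_j)=\lim_n\pi_n(\Psi)=\pi(\Psi).
\]
Thus $X$ is distributed as a sample from a kernel with law $\pi$.

\smallskip
\emph{Step 4: uniqueness.} Let $X$ be a sample from $K$, where $\Theta_\mu K\eqd K$. We show that $K_n^X\tod K$. Fix $b\in\Z_d$, $\psi\in C(\Rb)$ and a continuous $p\ge0$ with compact support in $(0,\infty)$. Put $J(K):=\int p(t)K\psi(t,b)\,dt$. Countably many such functionals generate the topology of $\bK$, and $\Theta_\mu^nK\eqd K$. It therefore suffices to prove that $J(K_n^X)-J(\Theta^n_\mu K)\to0$ in probability.

Given $K$ and $\Gamma$, the variable $J(K_n^X)$ has variance $O(1/c_n)$ and mean
\[
\int p(t)\,(\Theta_\mu^nK)\psi(V_n(t),b)\,dt,\qquad V_n(t):=\mu^{-n}\Gamma_{k_n(t,b)}.
\]
The kernel $\Theta^n_\mu K$ is independent of $\Gamma$, and its law does not depend on $n$. By dominated convergence, it remains to show that
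\begin{equation}\label{meas}
\int p(t)\,\E|F(V_n(t))-F(t)|\,dt\to0
\end{equation}
for every bounded Borel function $F$. For continuous $F$ this follows from \eqref{addcoord}.

For general $F$, choose $j\in\N$ with $j\equiv b\pmod d$. By (F3), $c_n\Prob\{Z_n(j)=k_n(t,b)\}$ is bounded away from $0$ for large $n$, uniformly on the support of $p$. Hence there is a constant $C$ such that, for large $n$ and all Borel $h\ge0$,
\[
\int p(t)\,\E h(V_n(t))\,dt\le C\sum_k\Prob\{Z_n(j)=k\}\,\E h(\mu^{-n}\Gamma_k)=C\,\E h(\Gamma_j).
\]
The equality comes from \eqref{addcoord}. Now approximate $F$ by bounded continuous functions in $L^1$ of the measure $\Prob\{\Gamma_j\in dt\}+p(t)\,dt$. This proves \eqref{meas}.
\end{proof}

\section{Proofs for infinite mean}\label{sec:inf}

\begin{proof}[Proof of Theorem \ref{thm:max}]
(a)$\Leftrightarrow$(b). Put $s_n:=1/\ph_n(x)$, so that $\kappa(s_n)=s_{n-1}$. The function $-\log\E e^{-sZ_n}$ is the $n$-th iterate of $\kappa$. Differentiating it at $s_n$ gives
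\[
\E\big[s_nZ_ne^{-s_nZ_n}\big]=s_0e^{-s_0}\prod_{i=1}^n\frac{s_i\kappa'(s_i)}{\kappa(s_i)} .
\]
The left-hand side tends to $\E[L_xe^{-L_x};L_x<\infty]$, and the factors lie in $(0,1]$ by concavity. By Lemma \ref{lem:blocks}, $x$ is irregular if and only if
\begin{equation}\label{series}
\sum_{i\ge1}\frac{\kappa(s_i)-s_i\kappa'(s_i)}{s_{i-1}}<\infty .
\end{equation}

Let $u:=\E[1-e^{-s\xi}]$. Then $\E[s\xi e^{-s\xi}]\le u\le\kappa(s)$. As $s\to0$, we have $\kappa(s)=u+O(u^2)$ and $s\kappa'(s)=\E[s\xi e^{-s\xi}]/(1-u)$. Hence
\[
\kappa(s)-s\kappa'(s)=\E\big[1-(1+s\xi)e^{-s\xi}\big]+O(\kappa(s)^2).
\]
The error terms contribute $O(\sum_is_{i-1})$ to \eqref{series}. This is finite because $\ph_n(x)$ grows at least geometrically. Since $1-(1+y)e^{-y}\asymp1\wedge y^2$ on $(0,\infty)$, condition \eqref{series} is equivalent to the convergence of the series in (b).

\smallskip
(a)$\Rightarrow$(c). This is Theorem \ref{thm:main}. The law of $W$ is given by \eqref{regcdf}.

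\smallskip
(c)$\Rightarrow$(a). We have $\Sigma_1=\Sigma_2$ exactly when $W_2\le W_1$ and these two points do not lie in one block. Since $W$ is atomless, symmetry gives
\begin{equation}\label{ties}
\Prob\{\Sigma_1=\Sigma_2\}=\frac12\Big(1-\sum_{I}\Prob\{W\in I\}^2\Big),
\end{equation}
where the sum runs over all blocks. Every block $I$ has $\Prob\{W\in I\}>0$, by Lemma \ref{lem:blocks}(ii) and \eqref{LapSigma}.

So if a block exists, the solution $X_j=\Lambda(\Sigma_j)$ of Remark \ref{rem:Lambda} has $\Prob\{X_1=X_2\}<1/2$. But every sequence of the form in (c) has $\Prob\{X_1=X_2\}\ge\Prob\{V_2\le V_1\}\ge1/2$.

\smallskip
Finally, assume \eqref{suff} and put $y=\ph_{n+1}(x)$. For some $c>0$ and all large $n$, the $n$-th term in (b) is at least
\[
\ph_n(x)\,\Prob\{\xi>y\}\ge c\,\ph_n(x)\,\E[1-e^{-\xi/y}]=c\,\ph_n(x)\big(1-e^{-1/\ph_n(x)}\big).
\]
The right-hand side tends to $c$, so the series diverges.
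\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Let $4^{i-1}<x\le4^i$ with $i\in\N$. The least element of $D$ that is not below $i$ is at most $i+2\log_2i$. Hence
\[
2^{-i}i^{-2}\le\Prob\{\xi\ge x\}\le2^{1-i}.
\]
For large $x$, the tail therefore lies between $x^{-1/2}(\log x)^{-3}$ and $x^{-1/2}(\log x)^3$. So Davies' condition holds with $\alpha=1/2$ and $\gamma(x)=3\log\log x/\log x$, since $\gamma(\exp(e^x))=3xe^{-x}$.

Put $z_n:=2^{2^n+n}$ and $b_n:=4^{2^n}$. Summing geometric series gives, for $n\ge3$,
\[
\E[\xi;\xi\le b_n]=\frac{z_{n+1}}{z_n}\big(1+O(2^{-n})\big),\qquad
\Prob\{\xi>b_n\}\le\frac{2^{-n}}{z_n},\qquad \frac{b_n}{z_{n+1}}=2^{-n-1}.
\]
Split the following expectation at $\xi=b_n$. Uniformly in $\lambda\in[1/4,8]$,
\[
\E\big[1-e^{-\xi/(\lambda z_{n+1})}\big]=\frac{1+O(2^{-n})}{\lambda z_n},
\qquad\text{hence}\qquad
\ph_{-1}(\lambda z_{n+1})=\lambda z_n\big(1+O(2^{-n})\big).
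\]
By monotonicity, $\ph(\lambda z_n)=\lambda z_{n+1}(1+O(2^{-n}))$ uniformly in $\lambda\in[1/2,4]$.

The errors are summable. So for a sufficiently large $N$, induction shows that $\ph_m(z_N)/z_{N+m}$ and $\ph_m(2z_N)/z_{N+m}$ remain in $[1/2,4]$ for all $m\ge0$. Thus $z_N$ and $2z_N$ lie in one block $I$, and (c) fails by Theorem \ref{thm:max}.

The event $\{W\in I\}$ has positive probability. On it, $Z_m/\ph_m(z_N)$ has a finite positive limit by \eqref{LapSigma}. Therefore $2^{-m}\log Z_m\to2^N\log2$ on this event.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nokernel}]
Here $\Sigma_j=W_1\vee\cdots\vee W_j$. Attach independent fair signs to the distinct values of this sequence, and let $\eps_j$ be the sign attached to $\Sigma_j$. Put $X_j:=\eps_j\Lambda(\Sigma_j)$. By \eqref{SigmaFP},
\[
(\Sigma_{R(j)},\eps_{R(j)})_j\eqd(\ph(\Sigma_j),\eps_j)_j,
\]
so $X$ solves \eqref{SFPE}. Almost surely, either $X_1=X_2$ or $|X_1|<|X_2|$. Also,
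\begin{equation}\label{corr}
\E[\operatorname{sgn}X_1\operatorname{sgn}X_k]=\Prob\{\Sigma_1=\Sigma_k\}=1/k.
\end{equation}

Suppose that a sequence $X'\eqd X$ is drawn from a kernel $K$ as in the statement. On $\{\Sigma_1=\Sigma_2\}$, the pair $(X_1',X_2')$ is conditionally exchangeable. Since $|X_1'|>|X_2'|$ has probability zero, $|X_1'|=|X_2'|$ on this event, and hence $X_1'=X_2'$ there. By \eqref{regcdf}, it follows that a.s.\ $K(t)$ is a point mass at a nonzero value for a.e.\ $t$.

Let $\sigma(u)\in\{-1,1\}$ be the sign of that value at $t=-1/\log u$, and put $M(u):=\int_0^u\sigma(v)\,dv$. The variables $e^{-1/W_i}$ are independent and uniform on $(0,1)$. Hence, for $k\ge2$,
\[
\E[\operatorname{sgn}X_1'\operatorname{sgn}X_k']=\frac1k+(k-1)\int_0^1u^{k-2}\,\E[\sigma(u)M(u)]\,du .
\]
By \eqref{corr}, all these integrals vanish, so $\E[\sigma(u)M(u)]=0$ for a.e.\ $u$. Then $\E M(u)^2=2\int_0^u\E[\sigma(v)M(v)]\,dv=0$ for all $u$. This contradicts $|\sigma|=1$.
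\end{proof}

\section{Appendix}

We record the standard facts used above.

\medskip
\noindent\textbf{(F1)} The topology of $\bG$ is given by the metric
\[
\int_0^\infty|\arctan G(t)-\arctan H(t)|\,e^{-t}\,dt,
\]
and $\bG$ is compact by Helly's theorem. Suppose that $G_n\to G$, that $t_n\to t>0$, and that $G$ is continuous at $t$. Then $G_n(t_n)\to G(t)$, by monotonicity.

\medskip
\noindent\textbf{(F2)} The space $\bK$ carries the topology generated by the maps $K\mapsto\int p(t)K\psi(t,b)\,dt$, where $p\in L^1(0,\infty)$, $\psi\in C(\Rb)$ and $b\in\Z_d$. This is the usual topology of Young measures. It is compact and metrizable because $\Rb$ is.

The map $\Psi$ of Section \ref{sec:fin} is continuous for every $q\in L^1((0,\infty)^m)$. This is clear when $q$ is a product of functions of one variable, and such products span a dense subspace. The map $(\lambda,K)\mapsto\Theta_\lambda K$ is jointly continuous, because dilations act continuously on $L^1$.

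\medskip
\noindent\textbf{(F3)} Let $\mu<\infty$. Then $Z_\infty$ has a density $w$ that is continuous and strictly positive on $(0,\infty)$. For each $j\in\N$, if $k_n\equiv jr^n\pmod d$ and $k_n/c_n\to t\in(0,\infty)$, then
\[
c_n\Prob\{Z_n(j)=k_n\}\to d\,w^{*j}(t).
\]
This is the local limit theorem of Dubuc and Seneta \cite{DS}, together with the positivity result of Dubuc \cite{Dub}; see also \cite{AD}. No $x\log x$ condition is required. It is used only for Theorem \ref{thm:kernel}.

\end{document}
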